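\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.73,0.75}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[A short proof of multi-scaling]{A short proof of multi-scaling for volatility with superlinear mean reversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai Pra and Pigato computed the small-time scaling exponents of the moments in a stochastic volatility model whose variance is driven by a heavy-tailed subordinator and has superlinear mean reversion. We give a short proof of their theorem in its full generality. The upper bound follows from Jensen's inequality, stationarity and one use of the chain rule. The lower bound comes from a single large jump. All drifts and subordinators are treated at once, and no result on the tail of the stationary law is needed.
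\end{abstract}

\maketitle

\section{Introduction}

The absolute moments of the returns of a financial index behave roughly like powers of the time lag, but the exponent is not proportional to the order of the moment (see \cite{DiM}). For a log-price $(X_t)_{t\ge0}$ with stationary increments, this effect is measured by the \emph{scaling function}
\begin{equation}\label{ms}
A(q):=\limsup_{h\downarrow0}\frac{\log\E\left(|X_{t+h}-X_t|^q\right)}{\log h},
\end{equation}
where the ratio equals $-\infty$ if the moment is infinite. Brownian motion has $A(q)=q/2$. One speaks of \emph{multi-scaling} when $A$ is not linear on the set where it is finite.

Andreoli, Caravenna, Dai Pra and Posta \cite{ACDP} obtained a piecewise linear scaling function from a volatility that blows up at Poisson times. Dai Pra and Pigato \cite{DP} then considered the model
\begin{equation}\label{model}
dX_t=\sqrt{V_t}\,dB_t,\qquad dV_t=-f(V_t)\,dt+dL_t,
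\end{equation}
where $L$ is a heavy-tailed subordinator and $f$ grows superlinearly, and determined its scaling function. This model is also the subject of the thesis \cite{Der}. For later work on related models see \cite{CC,DP2}. The process $V$ is known as a \emph{storage process}, and results on the tails and moments of $V_t$ can be found in \cite{SG,KY,KP,BMS}.

The proof in \cite{DP}, the only one we know of, starts from the tail of the stationary law, quoted from \cite{SG}. It first treats $f(v)=Cv^\gamma$ with compound Poisson noise, by solving the equation between jumps. It separates the cases $\gamma>2$, $\gamma<2$ and $\gamma=2$, and within each of them the events of no jump, one jump and several jumps. Three comparison arguments, based on couplings of stationary solutions, then lead to general $f$ and $L$.

The purpose of this note is to give a proof without any of these steps. The main observation is that stationarity alone produces the correct power of $h$ in the upper bound, once we know that a certain moment of $\int_0^1V_t^r\,dt$ is \emph{finite}. So the upper bound needs no small-time analysis of the equation, and a crude estimate on $[0,1]$ suffices.

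The ingredients have precedents. Superadditivity of $x\mapsto x^s$ is combined with stationarity as in the classical necessary condition for a multiplicative cascade to have finite moments \cite{KaPe,BM}. Here we apply it to a suitably chosen power of $V$. Our use of the chain rule is a pathwise form of the Lyapunov function method, for which see \cite{KP}. Lower bounds from one large jump are standard for heavy tails, and one is used in \cite{DP} to show that high moments are infinite. The reduction to the integrated variance is also in \cite{DP}.

Section 2 contains two bounds valid for any stationary volatility. In Section 3 we state the theorem of \cite{DP} and prove it.

\section{Scaling bounds in stochastic volatility models}

In this section $(V_t)_{t\ge0}$ is any stationary, nonnegative, c\`adl\`ag process, independent of the standard Brownian motion $B$, and $dX_t=\sqrt{V_t}\,dB_t$. We set
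\[
I_h:=\int_0^hV_t\,dt,\qquad p:=\frac q2 .
\]
Given $V$, the increment $X_{t+h}-X_t$ is a centered Gaussian variable with variance $\int_t^{t+h}V_y\,dy$. Hence
\begin{equation}\label{gauss}
\E\left(|X_{t+h}-X_t|^q\right)=\E\left(|B_1|^q\right)\E\left(I_h^p\right),
\end{equation}
and it is enough to study $\E(I_h^p)$. By right continuity $I_h/h\to V_0$ as $h\downarrow0$, so Fatou's lemma gives the lower bound
\begin{equation}\label{fatou}
\liminf_{h\downarrow0}h^{-p}\,\E\left(I_h^p\right)\ge\E\left(V_0^p\right).
\end{equation}
All our upper bounds come from the next inequality.

\begin{proposition}\label{prop:stat}
For $1\le s\le p$ and $0<h\le1$,
\[
\E\left(I_h^p\right)\le2\,h^{p+1-s}\;\E\left[\left(\int_0^1V_t^{p/s}\,dt\right)^{s}\right].
\]
\end{proposition}

\begin{proof}
Let $J_k:=\int_{(k-1)h}^{kh}V_t^{p/s}\,dt$ and $n:=\lfloor1/h\rfloor\ge1/(2h)$. Since $p/s\ge1$, Jensen's inequality gives $(I_h/h)^{p/s}\le J_1/h$, that is, $I_h^p\le h^{p-s}J_1^s$. The $J_k$ all have the same law and $s\ge1$, so
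\[
n\,\E\left(J_1^s\right)=\E\left[\sum_{k=1}^nJ_k^s\right]\le\E\left[\left(\sum_{k=1}^nJ_k\right)^{s}\right]\le\E\left[\left(\int_0^1V_t^{p/s}\,dt\right)^{s}\right].\qedhere
\]
\end{proof}

\section{Volatility with superlinear mean reversion}

Recall that $F$ is \emph{regularly varying at infinity with exponent} $a$ if $F(ux)/F(u)\to x^a$ as $u\to\infty$, for all $x>0$. We consider \eqref{model} under the hypotheses of \cite{DP}.

\begin{itemize}
\item[\bf A1] $B$ is a standard Brownian motion.
\item[\bf A2] $L$ is a subordinator independent of $B$, with drift $m\ge0$ and L\'evy measure $\nu$. Thus $L_t=mt+\sum_{0<y\le t}\Delta L_y$, where the jumps form a Poisson point process of intensity $dt\,\nu(dx)$ and $\int(1\wedge x)\,\nu(dx)<\infty$.
\item[\bf A3] The tail $\bar\nu(u):=\nu((u,\infty))$ is regularly varying at infinity with exponent $-\alpha<0$.
\item[\bf A4] The function $f:[0,\infty)\to[0,\infty)$ is nondecreasing and locally Lipschitz, vanishes at $0$, and is regularly varying at infinity with exponent $\gamma>1$.
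\end{itemize}

As in \cite{DP}, $V_0\ge0$ is independent of $(B,L)$ and its law is invariant for the equation. Thus $V$ is stationary and Section 2 applies. (For the existence of an invariant law, see Remark \ref{rem:exist}.)

\begin{theorem}[Dai Pra and Pigato]\label{th:main}
Suppose that A1--A4 hold and $\alpha+\gamma>2$. Set
\[
q^*:=2(\alpha+\gamma-1),\qquad
q^{**}:=\begin{cases}\dfrac{2\alpha}{2-\gamma}&\text{if }1<\gamma<2,\\[2mm]+\infty&\text{if }\gamma\ge2.\end{cases}
\]
Then
\[
A(q)=\begin{cases}
\dfrac q2&\text{for }0<q<q^*,\\[3mm]
\dfrac{\gamma-2}{2(\gamma-1)}\,q+\dfrac{\alpha+\gamma-1}{\gamma-1}&\text{for }q^*\le q<q^{**},\\[3mm]
-\infty&\text{for }q>q^{**},
\end{cases}
\]
and in all three ranges the $\limsup$ in \eqref{ms} is a limit.
\end{theorem}

The condition $\alpha+\gamma>2$ gives $2<q^*<q^{**}$. The statement is that of \cite[Theorem 10]{DP} (numbered as in the arXiv version), with the values $q<1$ and $q=q^*$ added.

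We use three textbook facts.

\begin{itemize}
\item[\bf F1] If $F$ is measurable and regularly varying at infinity with exponent $a$, then $F(u)=u^{a+o(1)}$ as $u\to\infty$ \cite[Proposition 1.3.6]{BGT}.
\item[\bf F2] For $a>0$, a subordinator has a finite moment of order $a$ at time $1$ if and only if $x^a$ is integrable on $(1,\infty)$ against its L\'evy measure \cite[Theorem 25.3]{Sato}. In particular, by A3 and F1, $\E(L_1^a)<\infty$ for $0<a<\alpha$.
\item[\bf F3] For $\phi$ of class $C^1$, the chain rule for paths of finite variation \cite[Section II.7]{Pro} gives
\[
\phi(V_1)-\phi(V_0)=\int_0^1\phi'(V_t)\,[m-f(V_t)]\,dt+\sum_{0<t\le1}\left[\phi(V_{t-}+\Delta L_t)-\phi(V_{t-})\right].
\]
\end{itemize}

We first give a condition for the expectation on the right in Proposition \ref{prop:stat} to be finite.

\begin{proposition}\label{prop:finite}
Suppose that A2--A4 hold. If $r,s>0$ and $s(r-\gamma+1)<\alpha$, then
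\[
\E\left[\left(\int_0^1V_t^r\,dt\right)^{s}\right]<\infty.
\]
\end{proposition}

\begin{proof}
Choose $0<g<\min(r,\gamma-1)$ so close to this minimum that $s(r-g)<\alpha$. Then
\[
\left(\int_0^1V_t^r\,dt\right)^{s}\le M^{s(r-g)}Z^s,\qquad\text{where}\quad M:=\sup_{0\le t\le1}V_t,\quad Z:=\int_0^1V_t^g\,dt.
\]
By H\"older's inequality, it suffices to show that $Z$ has finite moments of all orders, and $M$ of all orders below $\alpha$.

For $Z$, we use the function
\[
\phi(v):=\int_0^v\frac{u^g}{1+f(u)}\,du .
\]
By F1, $\phi'(u)=u^{g-\gamma+o(1)}$, and $g-\gamma<-1$. So $\phi$ and $\phi'$ are both bounded by a constant $c$, and therefore $\phi(v+x)-\phi(v)\le c\,(1\wedge x)$ for $v,x\ge0$. Since $v^g=\phi'(v)[1+f(v)]$, F3 yields
\begin{equation}\label{Z}
\begin{split}
Z&=\phi(V_0)-\phi(V_1)+(m+1)\int_0^1\phi'(V_t)\,dt+\sum_{0<t\le1}\left[\phi(V_{t-}+\Delta L_t)-\phi(V_{t-})\right]\\
&\le c\,(m+2)+c\sum_{0<t\le1}(1\wedge\Delta L_t).
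\end{split}
\end{equation}
The last sum is the value at time $1$ of a subordinator with bounded jumps, so all its moments are finite by F2.

For $M$, note that $V_t\le V_y+L_1$ for $0\le y\le t\le1$, because $f\ge0$. Hence
\begin{equation}\label{M}
V_1\le\inf_{0\le y\le1}V_y+L_1\le Z^{1/g}+L_1\qquad\text{and}\qquad M\le V_0+L_1 .
\end{equation}
By the first bound and F2, $V_1$ has finite moments of all orders below $\alpha$. The same holds for $V_0$ by stationarity, and then for $M$ by the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Recall that $p=q/2$, and set
\[
s_0:=\frac{p-\alpha}{\gamma-1}.
\]
The three ranges of $q$ are, in order, $s_0<1$, $1\le s_0<p$ and $s_0>p$. By \eqref{gauss}, we must show that $\log\E(I_h^p)/\log h$ tends to $p$, to $p+1-s_0$ and to $-\infty$, respectively. Throughout, $0<h<1$, and $C$ denotes finite constants that do not depend on $h$.

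\medskip\noindent
\emph{Step 1: upper bounds on the moments.} Let $1\le s\le p$ and $s>s_0$. Then $r=p/s$ satisfies $s(r-\gamma+1)=p-s(\gamma-1)<\alpha$, so Propositions \ref{prop:stat} and \ref{prop:finite} give
\begin{equation}\label{upper}
\E\left(I_h^p\right)\le C\,h^{p+1-s}.
\end{equation}
In the second range we can take $s$ arbitrarily close to $s_0$, which is the bound required. In the first range, if $p\ge1$, we take $s=1$ and get $\E(I_h^p)\le Ch^p$. This covers $p=1$, because $q^*>2$. Hence for $p<1$ we also have $\E(I_h^p)\le[\E(I_h)]^p\le Ch^p$.

\medskip\noindent
\emph{Step 2: lower bounds on the moments.} The process $V$ has the same jumps as $L$, so it does not vanish identically. By stationarity and right continuity, $\E(V_0^p)>0$. Thus \eqref{fatou} settles the first range.

For the other two, let $u$ be so large that $f(2u)>0$ and $\bar\nu(2u)\le1$, and set
\[
\tau(u):=\frac{u}{f(2u)}=u^{1-\gamma+o(1)}.
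\]
If $L$ has a jump larger than $2u$ at time $T$, then $V_t\ge u$ for every $t\in[T,T+\tau(u)]$. Indeed, $V_T\ge2u$, so we may define $\rho:=\sup\{y\in[T,t]:V_y\ge2u\}$. Since $V$ has no downward jumps, $V_\rho\ge2u$. On $(\rho,t]$ we have $f(V_y)\le f(2u)$, and so $V_t\ge2u-\tau(u)f(2u)=u$.

Such a jump occurs in $(0,h/2]$ with probability $1-e^{-h\bar\nu(2u)/2}\ge h\bar\nu(2u)/4$. Therefore, whenever $\tau(u)\le h/2$,
\begin{equation}\label{lower}
\E\left(I_h^p\right)\ge\frac h4\,\bar\nu(2u)\,[u\tau(u)]^p=h\,u^{(2-\gamma)p-\alpha+o(1)}=h\,u^{(\gamma-1)(s_0-p)+o(1)}.
\end{equation}
Here we used F1; the term $o(1)$ does not depend on $h$ and tends to $0$ as $u\to\infty$.

In the third range $s_0>p$. Letting $u\to\infty$ in \eqref{lower} with $h$ fixed, we get $\E(I_h^p)=\infty$.

In the second range, fix $\varepsilon>0$ and take $u=h^{-(1+\varepsilon)/(\gamma-1)}$. Then $\tau(u)=h^{1+\varepsilon+o(1)}\le h/2$ for small $h$, and \eqref{lower} becomes
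\[
\E\left(I_h^p\right)\ge h^{1+(1+\varepsilon)(p-s_0)+o(1)}\qquad\text{as }h\downarrow0.
\]
As $\varepsilon$ is arbitrary, this matches Step 1, and the limit is $p+1-s_0$.
\end{proof}

\begin{remark}\label{rem:exist}
The proof applies to any invariant law, so it does not use uniqueness. Existence, which \cite{DP} quotes from \cite{SG}, also follows from the estimates above. The pathwise inequalities \eqref{Z} and \eqref{M} hold for every initial value, and they bound $V_1$ by a finite random variable that depends only on $L$. By the Markov property, the laws of $V_t$, $t\ge1$, are then tight. Since $f$ is nondecreasing, the distance between two solutions driven by the same $L$ cannot increase, so the transition semigroup preserves bounded continuous functions. By the Krylov--Bogolyubov argument, every weak limit point of the time averages of these laws is invariant.
\end{remark}

\begin{remark}
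Regular variation was used only through F1. Theorem \ref{th:main} therefore remains true if regular variation in A3 and A4 is weakened to $\bar\nu(u)=u^{-\alpha+o(1)}$ and $f(u)=u^{\gamma+o(1)}$ as $u\to\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACDP} A. Andreoli, F. Caravenna, P. Dai Pra, G. Posta, \emph{Scaling and multiscaling in financial series: a simple model}, Adv. in Appl. Probab. 44 (2012), 1018--1051; arXiv:1006.0155.

\bibitem{BM} E. Bacry, J.-F. Muzy, \emph{Log-infinitely divisible multifractal processes}, Comm. Math. Phys. 236 (2003), 449--475.

\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BMS} M. Bre\v{s}ar, A. Mijatovi\'c, N. Sandri\'c, \emph{Stability of storage processes with general release rates}, arXiv:2511.14379.

\bibitem{CC} F. Caravenna, J. Corbetta, \emph{The asymptotic smile of a multiscaling stochastic volatility model}, arXiv:1501.03387.

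\bibitem{DP} P. Dai Pra, P. Pigato, \emph{Multi-scaling of moments in stochastic volatility models}, Stochastic Process. Appl. 125 (2015), 3725--3747; arXiv:1403.7387.

\bibitem{DP2} P. Dai Pra, P. Pigato, \emph{A stochastic volatility approximation for a tick-by-tick price model with mean-field interaction}, arXiv:2504.03445.

\bibitem{Der} A. Dervisi, \emph{Eine Untersuchung von Multi-Scaling in superlinearen Ornstein-Uhlenbeck-Modellen}, Diploma thesis, Technische Universit\"at Wien, 2016; doi:10.34726/hss.2016.30365.

\bibitem{DiM} T. Di Matteo, \emph{Multi-scaling in finance}, Quant. Finance 7 (2007), 21--36.

\bibitem{KaPe} J.-P. Kahane, J. Peyri\`ere, \emph{Sur certaines martingales de Benoit Mandelbrot}, Adv. Math. 22 (1976), 131--145.

\bibitem{KY} A. Kohatsu-Higa, M. Yamazato, \emph{On moments and tail behaviors of storage processes}, J. Appl. Probab. 40 (2003), 1069--1086.

\bibitem{KP} A. Kulik, I. Pavlyukevich, \emph{Moment bounds for dissipative semimartingales with heavy jumps}, arXiv:2004.12449.

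\bibitem{Pro} P. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2004.

\bibitem{SG} G. Samorodnitsky, M. Grigoriu, \emph{Tails of solutions of certain nonlinear stochastic differential equations driven by heavy tailed L\'evy motions}, Stochastic Process. Appl. 105 (2003), 69--97.

\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
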